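\documentclass[a4paper,10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage[colorlinks]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{rmk}[thm]{Remark}

\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Log}{Log}
\DeclareMathOperator{\loc}{loc}
\DeclareMathOperator{\Sel}{Sel}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cE}{\mathcal{E}}

\title{Quadratic Chabauty for elliptic curves via division polynomials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Bianchi's description of the quadratic Chabauty set $\cX(\Z_p)_2$ of a punctured elliptic curve of rank $0$, with arbitrary bad reduction, and of her companion theorem in rank $1$. The level $2$ unipotent Kummer map, the local heights and the double Coleman integral all obey one multiplication formula, and this formula is enough to compare them. The argument needs no non-abelian $p$-adic Hodge theory, no finiteness or local constancy theorem for Kummer maps, and no reciprocity law. We also obtain a short proof that $\cX(\Z_p)_2\neq\cX(\Z)$ for infinitely many curves of rank $0$.
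\end{abstract}

\maketitle

\section{Introduction}
Let $\cE$ be the minimal regular model of an elliptic curve $(E,O)$ over $\Q$, let $\cX$ be obtained from $\cE$ by deleting the zero section, and write $X=E\setminus\{O\}$. Throughout, $p$ is an odd prime at which $E$ has good reduction. Kim's method \cite{Kim09, BDCKW} attaches to the $2$-step unipotent fundamental group of $X$ a set $\cX(\Z_p)_2$ with
\[
\cX(\Z)\subset\cX(\Z_p)_2\subset\cX(\Z_p).
\]

The first explicit equations at this level are due to Kim \cite{Kim10} and Balakrishnan--Kedlaya--Kim \cite{BKK}, for certain curves of rank $1$. Balakrishnan--Dan-Cohen--Kim--Wewers \cite{BDCKW} treated semistable curves of rank at most $1$. Bianchi \cite{Bia} then corrected their statements and extended them to all reduction types. Our purpose is to give a simpler proof of her theorems.

To state them, fix a global minimal equation
\[
y^2+a_1xy+a_3y=x^3+a_2x^2+a_4x+a_6
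\]
and put $\omega=dx/(2y+a_1x+a_3)$, $\eta=x\omega$ and $t=-x/y$. Define the derivation $\partial$ by $dg=(\partial g)\,\omega$, let $b$ be the tangent vector at $O$ dual to $\omega$, and let $\log$ be the $p$-adic logarithm with $\log p=0$. Consider the Coleman integrals
\[
\Log(z)=\int_b^z\omega,\qquad D_2(z)=\int_b^z\omega\eta .
\]
Thus $\Log$ is a homomorphism on $E(\Q_p)$ whose kernel is the torsion subgroup. The function $D_2$ is the even\footnote{This is the normalisation of \cite[\S2.1.2]{Bia}. Another regularisation of the inner integral would add a multiple of $\Log$ to $D_2$, which would not affect Theorem \ref{thm:rank0}.} Coleman function with $\partial^2D_2=x$ for which $D_2+\log t$ is analytic on the residue disk of $O$ and vanishes at $O$.

Let $S$ be the set of bad primes. For $q\in S$ with Tamagawa number $1$, put $W_q=\{0\}$. For any other $q\in S$, let $W_q$ consist of the numbers $-r\log q$, with $r$ as in \textsc{Table} \ref{table}, together with $0$; we leave out $0$ if $q=2$ and the reduction is split multiplicative. For $w\in W=\prod_{q\in S}W_q$, put $\|w\|=\sum_q w_q$. Finally, call a prime $q$ \emph{exceptional} if $q\in\{2,3\}$ is good and $\overline{E}(\F_q)=\{O\}$, or if $q=2$ and the reduction is split multiplicative of type $\mathrm{I}_1$.

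\begin{table}[ht]
\centering
\begin{tabular}{|c|c|c|c|}
\hline
Kodaira symbol & Tamagawa number & Dynkin type & $r$\\
\hline
$\mathrm{I}_n$, split & $n\geq 2$ & $\mathsf{A}_{n-1}$ & $i(n-i)/n$, $\ 1\leq i\leq n/2$\\
$\mathrm{I}_n$, non-split & $2$ & $\mathsf{A}_{n-1}$ & $n/4$\\
$\mathrm{III}$ & $2$ & $\mathsf{A}_1$ & $1/2$\\
$\mathrm{IV}$ & $3$ & $\mathsf{A}_2$ & $2/3$\\
$\mathrm{I}_0^*$ & $2$ or $4$ & $\mathsf{D}_4$ & $1$\\
$\mathrm{I}_n^*$, $n\geq1$ & $2$ & $\mathsf{D}_{n+4}$ & $1$\\
$\mathrm{I}_n^*$, $n\geq1$ & $4$ & $\mathsf{D}_{n+4}$ & $1$, $\ (n+4)/4$\\
$\mathrm{IV}^*$ & $3$ & $\mathsf{E}_6$ & $4/3$\\
$\mathrm{III}^*$ & $2$ & $\mathsf{E}_7$ & $3/2$\\
\hline
\end{tabular}
\medskip
\caption{The non-zero elements $-r\log q$ of $W_q$.}
\label{table}
\end{table}

\begin{thm}[{Bianchi \cite[Theorem 1.6]{Bia}}]
\label{thm:rank0}
Let $E$ have rank $0$, and assume that its Tate--Shafarevich group has finite $p$-primary part.
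\begin{enumerate}
\item If some prime is exceptional, then $\cX(\Z_p)_2=\cX(\Z)=\emptyset$.
\item If no prime is exceptional, then
\[
\cX(\Z_p)_2=\bigcup_{w\in W}\{z\in\cX(\Z_p):\Log(z)=0,\ 2D_2(z)+\|w\|=0\}.
\]
\end{enumerate}
\end{thm}

For ordinary $p$, put $C=(a_1^2+4a_2-\mathbf{E}_2(E,\omega))/12$, where $\mathbf{E}_2$ is Katz's $p$-adic Eisenstein series, and write $h_p$ for the $p$-adic height of \cite{MST} multiplied by $-2p$.

\begin{thm}[{Bianchi \cite[Theorem 1.7]{Bia}}]
\label{thm:rank1}
Let $E$ have rank $1$ and ordinary reduction at $p$. Put $c=h_p(z_0)/\Log(z_0)^2$, where $z_0\in E(\Q)$ has infinite order.
\begin{enumerate}
\item If some prime is exceptional, then $\cX(\Z_p)_2=\cX(\Z)=\emptyset$.
\item If no prime is exceptional, then
\[
\cX(\Z)\subset\bigcup_{w\in W}\{z\in\cX(\Z_p):2D_2(z)+C\Log(z)^2+\|w\|=c\Log(z)^2\}.
\]
\end{enumerate}
\end{thm}

The difficulty in Theorem \ref{thm:rank0} lies in computing the local unipotent Kummer maps $j_q$, and for this \cite{Bia} relies on \cite{BDCKW}. There, for $q\neq p$, the map $j_q$ is shown to satisfy the axioms of a N\'eron function, the duplication formula being obtained from a long computation in the profinite fundamental group. The map $j_p$ is related to $D_2$ by non-abelian $p$-adic Hodge theory, and the local results are assembled by global reciprocity.

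A second approach, due to Betts, replaces $X$ by a $\mathbb{G}_m$-torsor over $E$. In \cite{Bet17} he identifies the Kummer maps of such torsors with local heights, using a separate theorem on the local constancy of Kummer maps. In \cite{Bet25}, inspired by Edixhoven--Lido \cite{EL}, he describes rank $0$ Selmer schemes by means of a direct system of isogenies between torsors. This leads to a description of $\cX(\Z_p)_2$ in terms of division polynomials \cite[Theorem 6.13]{Bet25}, with the values at bad primes taken from \cite{Bia}. These works apply far beyond elliptic curves, and we do not recover that generality.

Our proof stays on the curve and rests on one functional equation,
\[
\Lambda(nz)=n^2\Lambda(z)+\nu(f_n(z)),
\]
where $f_n$ is the $n$-th division polynomial. It is classical that the local height at $q$ satisfies it with $\nu=\ord_q$, and it is known that $-D_2$ satisfies it with $\nu=\log$. We include proofs in \S\ref{sec:heights}, along with a derivation of \textsc{Table} \ref{table}. In \S\ref{sec:kummer} we show, by looking at inertia groups, that $j_q$ satisfies it when $\nu$ is the Kummer map of $\mathbb{G}_m$. This works in the same way for $q=p$ and for $q\neq p$.

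The difference $d$ of two solutions satisfies $d(nz)=n^2d(z)$. It therefore vanishes on torsion points, which are the only points that matter at $p$. At $q\neq p$ it vanishes everywhere, because it is $\Z_p$-valued on the kernel of reduction, and that group is $p$-divisible. These two observations take the place of the comparison theorems above. The proofs are completed in \S\ref{sec:proofs} by Kummer theory.

Some of the ingredients have close relatives in the literature. The endomorphism $\delta$ in Proposition \ref{prop:mult} is the group-theoretic counterpart of the lifts of $[n]$ to $\mathbb{G}_m$-torsors that underlie Betts's approach. The pair of maps $E\setminus E[n]\rightrightarrows X$ from which we build it is familiar from Mochizuki's elliptic cuspidalisation \cite{Moc}. The regularised value of $f_n$ at a torsion point occurs in Bianchi's proof of \cite[Theorem 1.8]{Bia}.

In Section \ref{sec:extra} we deduce the following result, which was proved in \cite{Bia} using the non-vanishing of twisted $L$-values and Kolyvagin's theorem.

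\begin{thm}[{Bianchi \cite[Theorem 1.4]{Bia}}]
\label{thm:extra}
For infinitely many $E$ of rank $0$, the inclusion $\cX(\Z)\subset\cX(\Z_p)_2$ is strict at infinitely many good primes $p$.
\end{thm}

We do not revisit the computations of \cite{Bia} or its results on bielliptic curves. For recent work at level $3$, see \cite{BBD}.

\section{The equations for $\cX(\Z_p)_2$}

\subsection{The multiplication formula and local heights}
\label{sec:heights}
For $n\geq1$, the division polynomial $f_n$ has divisor $\sum_{P\in E[n]}(P)-n^2(O)$ and leading term $\pm nt^{1-n^2}$ at $O$. We have $f_1=1$, $f_2=\partial x$ and, for $n\geq2$,
\begin{equation}
\label{eq:divpol}
x-x\circ[n]=\frac{f_{n+1}f_{n-1}}{f_n^2}=\frac{1}{n^2}\,\partial\Bigl(\frac{\partial f_n}{f_n}\Bigr).
\end{equation}
These identities follow from the complex formula $f_n=\pm\sigma(nu)/\sigma(u)^{n^2}$; see \cite[Exercises 3.7 and 6.15]{AEC}. For a field $K\supset\Q$ and $z\in E(K)$, define $F_n(z)\in K^\times$ by
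\[
F_n(z)=\begin{cases}
f_n(z)&\text{if } nz\neq O,\\
\partial f_n(z)/n&\text{if } nz=O,\ z\neq O,\\
1&\text{if } z=O.
\end{cases}
\]
Let $\nu$ be a homomorphism from $K^\times$ to an abelian group. We say that a function $\Lambda$ on a subgroup of $E(K)$ \emph{satisfies the multiplication formula for $\nu$} if $\Lambda(O)=0$ and
\begin{equation}
\label{eq:M}
\Lambda(nz)=n^2\Lambda(z)+\nu(F_n(z))\qquad\text{for all } z \text{ and all } n\geq1.\tag{M}
\end{equation}

\begin{rmk}
\label{rmk:limit}
Suppose that $K=\Q_q$, that $\nu$ and $\Lambda|_{X(K)}$ are continuous with values in $\Q_p$, and that $\Lambda(z)-\nu(t(z))\to0$ as $z\to O$. Then it suffices to check \eqref{eq:M} at points of infinite order. Indeed, these are dense, and if $nz=O\neq z$ then $f_n(z')/t(nz')\to F_n(z)$ as $z'\to z$.
\end{rmk}

\subsubsection{}
Let $q$ be any prime, possibly $p$. Denote by $E_1(\Q_q)\subset E_0(\Q_q)$ the kernel of reduction and the group of points with non-singular reduction. We work on $\cE$ over the maximal unramified extension of $\Z_q$, and identify points of $E(\Q_q)$ with sections. Let $\Theta_0,\dots,\Theta_m$ be the components of the special fibre, with $O$ meeting $\Theta_0$. We use the following facts from \cite[Chapter IV]{ATAEC}. Translations extend to automorphisms of $\cE$. A vertical $\Q$-divisor orthogonal to every $\Theta_i$ is a multiple of the fibre. The matrix $A=(-\Theta_i\cdot\Theta_j)_{i,j\geq1}$ is the Cartan matrix of the Dynkin type attached to the Kodaira symbol.

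For $P\in E(\Q_q)$, let $\Phi_P$ be the unique $\Q$-linear combination of $\Theta_1,\dots,\Theta_m$ such that $(P)-(O)+\Phi_P$ is orthogonal to every $\Theta_i$. Put $\mu_q(O)=0$ and
\[
\mu_q(P)=(P)\cdot(O)+\tfrac12\Phi_P^2\qquad(P\neq O).
\]
The first term is $\ord_qt(P)=-\frac12\ord_qx(P)$ if $P\in E_1(\Q_q)$, and is $0$ on the complement of $E_1(\Q_q)$, which is $\cX(\Z_q)$. The second term is $0$ on $E_0(\Q_q)$, and is $-\frac12(A^{-1})_{ii}$ if $P$ meets $\Theta_i$ with $i\geq1$. In particular, $\mu_q$ is locally constant on $X(\Q_q)$. This is N\'eron's local height in its intersection-theoretic form (cf.\ \cite{CZ, Shi, BM}), and the next two lemmas are classical.

\begin{lemma}
\label{lem:mu}
The function $\mu_q$ satisfies the multiplication formula for $\ord_q$.
\end{lemma}

\begin{proof}
Up to multiples of the fibre, $\Phi_Q-\Phi_P$ is the only vertical $\Q$-divisor whose sum with $(Q)-(P)$ is orthogonal to every $\Theta_i$. Translating by $-P$, we get
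\[
\mu_q(Q-P)=(P)\cdot(Q)+\tfrac12(\Phi_Q-\Phi_P)^2\qquad(P\neq Q).
\]
Let $g$ be a function on $E_{\Q_q}$ with divisor $\sum n_P(P)$ supported in $E(\Q_q)$. Its divisor on $\cE$ is orthogonal to every $\Theta_i$, so it equals $\sum n_P((P)+\Phi_P)$ plus a multiple of the fibre. We intersect with $(Q)$ and use $\Phi_P\cdot(Q)=-\Phi_P\cdot\Phi_Q$ and $\sum n_P=0$. This shows that $\ord_qg(Q)-\sum n_P\,\mu_q(Q-P)$ does not depend on $Q$, for $Q$ outside the support.

Now let $P$ have infinite order and take $g=x-x(P)$. Evaluating the constant by letting $Q\to O$, we find
\[
\ord_q(x(Q)-x(P))=\mu_q(Q+P)+\mu_q(Q-P)-2\mu_q(Q)-2\mu_q(P).
\]
Put $e_n=\mu_q(nP)-n^2\mu_q(P)-\ord_qf_n(P)$, so that $e_1=0$. As $Q\to P$, we have $(x(Q)-x(P))/t(Q-P)\to f_2(P)$, whence $e_2=0$. Taking $Q=nP$ and using \eqref{eq:divpol} gives $e_{n+1}+e_{n-1}=2e_n$ for $n\geq2$. So all $e_n$ vanish, and Remark \ref{rmk:limit} applies.
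\end{proof}

\begin{lemma}
\label{lem:values}
The set $\cX(\Z_q)$ is empty if and only if $q$ is exceptional. If $q\notin S$, then $\mu_q$ vanishes on $\cX(\Z_q)$. If $q\in S$ is not exceptional, then
\[
\{2\mu_q(z)\log q: z\in\cX(\Z_q)\}=W_q.
\]
\end{lemma}

\begin{proof}
A point of $\cX(\Z_q)$ meeting $\Theta_0$ has $\mu_q=0$. Such a point exists if and only if $E_0(\Q_q)/E_1(\Q_q)\simeq\overline{E}_{ns}(\F_q)$ is non-trivial. This group has order $q$, $q+1$ or $q-1$ for additive, non-split or split multiplicative reduction, and order at least $(\sqrt q-1)^2$ for good reduction. Hence it is trivial exactly when $q$ is good and exceptional, or $q=2$ is split multiplicative.

Every point meeting another component lies in $\cX(\Z_q)$. The components met by $E(\Q_q)$ are the Frobenius-stable ones of multiplicity $1$, and they are counted by the Tamagawa number. This proves the first two claims.

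At the components of multiplicity $1$, the diagonal entries of $A^{-1}$ are as follows (see e.g.\ \cite[\S8]{Shi}): $i(n-i)/n$ with $0<i<n$ for $\mathsf{A}_{n-1}$; $1,\frac{n+4}{4},\frac{n+4}{4}$ for $\mathsf{D}_{n+4}$; $\frac43,\frac43$ for $\mathsf{E}_6$; and $\frac32$ for $\mathsf{E}_7$. There are only two situations in which some, but not all, of these components are stable. For non-split $\mathrm{I}_n$ with $n$ even, Frobenius reflects the polygon, and the stable one has $i=n/2$. For $\mathrm{I}_n^*$ with Tamagawa number $2$, the stable one has entry $1$: this is clear for $n=0$, and for $n\geq1$ the component with entry $1$ is the one nearest to $\Theta_0$, so it is always stable. This gives \textsc{Table} \ref{table}.
\end{proof}

\subsubsection{}
We now turn to the double integral, and set $D_2(O)=0$. The next lemma is also a consequence of the relation between $D_2$ and the $p$-adic sigma function \cite{BB}. We prove it from the basic properties of Coleman functions \cite{CdS, Bes}: they are stable under pullback, they include logarithms of units, and only the constants have zero differential.

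\begin{lemma}
\label{lem:D2}
The function $-D_2$ on $E(\Q_p)$ satisfies the multiplication formula for $\log$.
\end{lemma}

\begin{proof}
Put $\Psi=D_2\circ[n]-n^2D_2+\log f_n$. This is an even Coleman function on a wide open neighbourhood of the complement of the residue disks that meet $E[n]$. On each of these disks, its logarithmic terms add up to the logarithm of $f_n/(t\circ[n])$, or of $t^{n^2}f_n/(t\circ[n])$ on the disk of $O$. These functions have neither zeros nor poles there, and the last takes the value $\pm1$ at $O$. Hence $\Psi$ is analytic on these disks, and $\Psi(O)=0$.

By \eqref{eq:divpol} we have $\partial^2\Psi=0$, so $\Psi=\alpha\Log+\beta$ for constants $\alpha,\beta$. Since $\Psi$ is even and vanishes at $O$, it is zero. We conclude by Remark \ref{rmk:limit}.
\end{proof}

\subsection{The unipotent Kummer map}
\label{sec:kummer}
Let $K=\Q_q$, where $q$ is again any prime, and let $G_q$ be its absolute Galois group. In this subsection all curves are over $K$. Write $\kappa\colon K^\times\to H^1(G_q,\Z_p(1))$ for the Kummer map; it kills $-1$, as $p$ is odd. We use the same letter with $\Q_p(1)$-coefficients, and for representing cocycles. By Kummer theory, the maps $\ord_q$ and $\log$ on $K^\times$ induce isomorphisms
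\begin{equation}
\label{eq:kummer}
\begin{aligned}
\ord_q&\colon H^1(G_q,\Q_p(1))\xrightarrow{\ \sim\ }\Q_p\qquad(q\neq p),\\
(\ord_p,\log)&\colon H^1(G_p,\Q_p(1))\xrightarrow{\ \sim\ }\Q_p^2,
\end{aligned}
\end{equation}
and $\ord_q$ maps $H^1(G_q,\Z_p(1))$ into $\Z_p$.

We recall the definition of $j_q$ in terms of sections (see \cite[\S15]{Del} and \cite{Sti}). The group $\pi_1(X_{\overline K})$ is free profinite on two generators, whose commutator generates an inertia group at $O$. Its largest pro-$p$ quotient of nilpotency class $2$ is therefore a central extension
\[
1\to\Z_p(1)\to\Gamma\to T_pE\to1,
\]
in which $\Z_p(1)$ is the image of inertia. The $\Q_p$-Malcev completion of $\Gamma$ is the level $2$ unipotent fundamental group $U_2$, a central extension of $V=T_pE\otimes\Q_p$ by $\Q_p(1)$. Let $\Pi$ be the quotient of $\pi_1(X)$ by the kernel of $\pi_1(X_{\overline K})\to\Gamma$. It is an extension of $G_q$ by $\Gamma$. We write $s\sim s'$ if two sections of $\Pi\to G_q$ are $\Gamma$-conjugate. Multiplying sections by cocycles defines an action of $H^1(G_q,\Z_p(1))$ on conjugacy classes.

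Let $Y\subset E$ be a non-empty open subset, and let $v$ be a non-zero $K$-rational tangent vector at $z\in E(K)$. Choose a parameter $\tau$ at $z$ with $d\tau(v)=1$. Letting $G_q$ act on the coefficients of Puiseux series in $\tau$ gives a section $s_v$ of $\pi_1(Y)\to G_q$. Up to geometric conjugacy, it depends only on $v$ and is compatible with maps that are \'etale at $z$; if $z\in Y$, it is the usual section attached to $z$. A unit $g$ on $Y$ has a Kummer cocycle $k_g\colon\pi_1(Y)\to\Z_p(1)$, which records the action on the $p$-power roots of $g$. Suppose that $g=a\tau^e+\cdots$ at $z$. Extracting roots in Puiseux series, we see that:
\begin{enumerate}[label=(\roman*)]
\item\label{inertia} on an inertia group $\widehat\Z(1)$ at $z$, the cocycle $k_g$ is $e$ times the projection to $\Z_p(1)$ (here $z$ may be any geometric point of $E\setminus Y$);
\item\label{leading} $k_g\circ s_v$ represents $\kappa(a)$;
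\item\label{scaling} for $Y=X$, we have $s_{nb}\sim\kappa(n)\,s_b$ in $\Pi$, since these sections are defined by the parameters $t/n$ and $t$.
\end{enumerate}

For $z\in E(K)$, let $b_z$ be the tangent vector at $z$ dual to $\omega$, and let $s_z\colon G_q\to\Pi$ be the section it defines. The group $G_q$ acts on $\Gamma$ and $U_2$ through conjugation by $s_O=s_b$. The cocycle $s_zs_O^{-1}$ takes values in $\Gamma$, and its class in $H^1(G_q,U_2)$ is $j_q(z)$, the class of the torsor of paths from $b$ to $z$. Its class in $H^1(G_q,T_pE)$ is the usual Kummer class of $z$.

Let $B_q\subset E(K)$ be the subgroup of points whose class in $H^1(G_q,V)$ is trivial. Since $E(K)$ has a subgroup of finite index isomorphic to $\Z_q$, we have
\[
B_q=E(\Q_q)\quad(q\neq p),\qquad B_p=E(\Q_p)_{\mathrm{tors}}.
\]
For the same reason $V^{G_q}=0$, so $H^1(G_q,\Q_p(1))\to H^1(G_q,U_2)$ is injective. Thus, for $z\in B_q$, the class $j_q(z)$ comes from a unique
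\[
J_q(z)\in H^1(G_q,\Q_p(1)).
\]

\begin{prop}
\label{prop:mult}
The function $J_q$ on $B_q$ satisfies the multiplication formula for $\kappa$.
\end{prop}

\begin{proof}
Let $Y=E\setminus E[n]$. Then $f_n$ is a unit on $Y$, and $[n]$ maps $Y$ to $X$. Define
\[
\rho\colon\pi_1(Y)\to\Pi,\qquad\rho(\gamma)=k_{f_n}(\gamma)^{-1}\cdot[n]_*(\gamma).
\]
This is a homomorphism over $G_q$, because $k_{f_n}$ is a cocycle and $\Pi$ acts on $\Z_p(1)$ by the cyclotomic character.

As $[n]$ is \'etale on $E$, the map $[n]_*$ restricts to the projection $\widehat\Z(1)\to\Z_p(1)$ on the inertia groups at each point of $E[n]$. At the non-zero points of $E[n]$ the function $f_n$ has simple zeros, so by \ref{inertia} the map $\rho$ kills their inertia groups. It therefore factors through the surjection $\pi_1(Y)\to\pi_1(X)$ induced by the \emph{inclusion} $Y\subset X$. Since $\Gamma$ is pro-$p$ of class $2$, it factors further through an endomorphism
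\[
\delta\colon\Pi\to\Pi .
\]
At $O$ the order of $f_n$ is $1-n^2$, so $\delta$ acts on $\Z_p(1)$ as multiplication by $1-(1-n^2)=n^2$.

Let $z\in E(K)$. The inclusion $Y\subset X$ carries the section $s'_z$ of $\pi_1(Y)$ defined by $b_z$ to $s_z$, so $\delta\circ s_z\sim\rho\circ s'_z$. If $nz\neq O$, then $[n]_*\circ s'_z\sim s_{nz}$, and $k_{f_n}\circ s'_z$ represents $\kappa(F_n(z))$ by \ref{leading}. If $nz=O$, then $[n]$ sends $b_z$ to $nb$, so $[n]_*\circ s'_z\sim\kappa(n)s_O$ by \ref{scaling}, while $k_{f_n}\circ s'_z$ represents $\kappa(nF_n(z))$ by \ref{leading}. In both cases,
\begin{equation}
\label{eq:sections}
s_{nz}\sim\kappa(F_n(z))\cdot(\delta\circ s_z).
\end{equation}

For $z=O$ this says that $\delta\circ s_O\sim s_O$. After conjugating $\delta$ by an element of $\Gamma$, we may assume that $\delta\circ s_O=s_O$. Then $\delta$ induces a $G_q$-equivariant endomorphism of $U_2$, and \eqref{eq:sections} gives $j_q(nz)=\kappa(F_n(z))\cdot\delta(j_q(z))$. As $\delta$ is multiplication by $n^2$ on $\Q_p(1)$, this is \eqref{eq:M} when $z\in B_q$.
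\end{proof}

\begin{cor}
\label{cor:compare}
\leavevmode
\begin{enumerate}
\item If $q\neq p$ and $z\in E(\Q_q)$, then $\ord_qJ_q(z)=\mu_q(z)$.
\item If $z\in E(\Q_p)$ is torsion, then $\ord_pJ_p(z)=\mu_p(z)$ and $\log J_p(z)=-D_2(z)$.
\end{enumerate}
\end{cor}

\begin{proof}
Let $d(z)\in\Q_p$ be the difference of the two sides in any one of the three equalities. By Lemmas \ref{lem:mu} and \ref{lem:D2} and Proposition \ref{prop:mult}, we have $d(O)=0$ and $d(nz)=n^2d(z)$. This proves (2).

For (1), the group $N=E_1(\Q_q)$ is pro-$q$, so $N=pN$. A point $z\in N$ therefore has trivial class in $H^1(G_q,T_pE)$. The class of $s_zs_O^{-1}$ in $H^1(G_q,\Gamma)$ then comes from $H^1(G_q,\Z_p(1))$, so $\ord_qJ_q(z)\in\Z_p$. We also have $\mu_q(z)\in\Z$. Thus
\[
d(N)\subset\Z_p\qquad\text{and}\qquad d(N)=d(pN)=p^2d(N),
\]
which forces $d(N)=\{0\}$. Since $N$ has finite index in $E(\Q_q)$, it follows that $d=0$.
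\end{proof}

\subsection{Proof of Theorems \ref{thm:rank0} and \ref{thm:rank1}}
\label{sec:proofs}
Put $T=S\cup\{p\}$, and let $G_T$ be the largest quotient of $\mathrm{Gal}(\overline\Q/\Q)$ unramified at the primes outside $T$. By definition \cite[\S2]{BDCKW}, $\Sel^2(\cX)$ consists of the classes $\xi\in H^1(G_T,U_2)$ such that $\loc_p\xi$ is crystalline and $\loc_q\xi\in j_q(\cX(\Z_q))$ for every $q\neq p$, and
\[
\cX(\Z_p)_2=\{z\in\cX(\Z_p):j_p(z)\in\loc_p\Sel^2(\cX)\}.
\]
Crystalline classes remain crystalline under the maps $\Q_p(1)\to U_2\to V$. We need two standard facts about abelian cohomology (see \cite[Examples 3.9 and 3.11]{BK} for the conditions at $p$).
\begin{enumerate}[label=(\alph*)]
\item\label{units} The Kummer classes $\kappa(q)$, for $q\in T$, span $H^1(G_T,\Q_p(1))$. Those with $q\neq p$ are crystalline at $p$.
\item\label{selmer} The classes in $H^1(G_T,V)$ that are crystalline at $p$ and trivial at all other primes form the usual $\Q_p$-Selmer group of $E$. This group is zero under the hypotheses of Theorem \ref{thm:rank0}.
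\end{enumerate}

\begin{proof}[Proof of Theorem \ref{thm:rank0}]
If $q$ is exceptional, then $\cX(\Z_q)=\emptyset$ by Lemma \ref{lem:values}. Hence $\cX(\Z)$ is empty, and so is either $\Sel^2(\cX)$ (if $q\neq p$) or $\cX(\Z_p)$ (if $q=p$). This proves (1). Assume from now on that no prime is exceptional.

Let $z\in\cX(\Z_p)_2$. Choose $\xi\in\Sel^2(\cX)$ and points $z_q\in\cX(\Z_q)$ with $\loc_p\xi=j_p(z)$ and $\loc_q\xi=j_q(z_q)$ for $q\neq p$. By \ref{selmer}, the image of $\xi$ in $H^1(G_T,V)$ is zero. Thus $z\in B_p$, that is, $\Log(z)=0$. Moreover, by \ref{units}, the class $\xi$ comes from some $a=\sum_{q\in T}e_q\kappa(q)$ with $e_q\in\Q_p$. Its localisations are $J_p(z)$ and the $J_q(z_q)$. Corollary \ref{cor:compare} now gives $e_q=\mu_q(z_q)$ for $q\in S$, and
\[
-2D_2(z)=2\log(\loc_pa)=\sum_{q\in S}2\mu_q(z_q)\log q .
\]
By Lemma \ref{lem:values}, the right-hand side is $\|w\|$ for some $w\in W$.

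Conversely, suppose that $z\in\cX(\Z_p)$ satisfies $\Log(z)=0$ and $2D_2(z)+\|w\|=0$. By Lemma \ref{lem:values}, we can choose $z_q\in\cX(\Z_q)$ for all $q\neq p$ so that $2\mu_q(z_q)\log q=w_q$ for $q\in S$. Put $a=\sum_{q\in S}\mu_q(z_q)\kappa(q)$, which is crystalline at $p$. We have $\ord_q(\loc_qa)=\mu_q(z_q)$ for every $q\neq p$, and
\[
\ord_p(\loc_pa)=0=\mu_p(z),\qquad\log(\loc_pa)=\tfrac12\|w\|=-D_2(z).
\]
By Corollary \ref{cor:compare} and \eqref{eq:kummer}, it follows that $\loc_qa=J_q(z_q)$ and $\loc_pa=J_p(z)$. So the image of $a$ in $H^1(G_T,U_2)$ lies in $\Sel^2(\cX)$ and localises to $j_p(z)$.
\end{proof}

\begin{rmk}
\label{rmk:nosha}
The last paragraph uses no hypothesis on the rank or on the Tate--Shafarevich group. The inclusion $\supset$ in Theorem \ref{thm:rank0}\thinspace(2) thus holds for every $E$ without exceptional primes.
\end{rmk}

\begin{proof}[Proof of Theorem \ref{thm:rank1}]
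Part (1) is proved as above. For (2), we recall the definition of $h_p$ from \cite[\S1]{MST}. The Mazur--Tate sigma function $\sigma_p=t+\cdots\in\Z_p[[t]]$ is odd and satisfies $\partial^2\log\sigma_p=-x-C$. Let $N\subset E(\Q)$ be the finite index subgroup of points that lie in $E_1(\Q_p)$ and in every $E_0(\Q_q)$. Then $h_p$ is the quadratic form on $E(\Q)$ whose value at $z\in N\setminus\{O\}$ is $-2\log\sigma_p(z)$ plus the logarithm of the denominator of $x(z)$.

For $z\in E(\Q)$, put
\[
h(z)=2D_2(z)+C\Log(z)^2+\sum_{q\neq p}2\mu_q(z)\log q .
\]
Since $\log a=\sum_{q\neq p}\ord_q(a)\log q$ for $a\in\Q^\times$, Lemmas \ref{lem:mu} and \ref{lem:D2} give $h(nz)=n^2h(z)$. On the residue disk of $O$, the function $2D_2+C\Log^2+2\log\sigma_p$ is analytic, even, killed by $\partial^2$ and zero at $O$, so it vanishes. For $z\in N\setminus\{O\}$ we also have $2\mu_q(z)=\max\{0,-\ord_qx(z)\}$ for all $q$. Hence $h=h_p$ on $N$, and therefore on $E(\Q)$.

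As the rank is $1$, we have $h_p=c\Log^2$ on $E(\Q)$. For $z\in\cX(\Z)$, the sum over $q$ in $h(z)$ is $\|w\|$ for some $w\in W$ by Lemma \ref{lem:values}, and the theorem follows.
\end{proof}

\section{Extra points in rank $0$}
\label{sec:extra}
Bianchi points out in \cite[\S3.1]{Bia} that irrational points of order $2$ on curves with $j$-invariant $1728$ can lie in $\cX(\Z_p)_2$, subject to conditions at the bad primes. In the following family, these conditions can be read off from \eqref{eq:M}.

\begin{proof}[Proof of Theorem \ref{thm:extra}]
Let $\ell\equiv7\bmod{16}$ be a prime, and consider
\[
E\colon y^2=x^3+\ell x .
\]
This curve has rank $0$, by a classical $2$-descent \cite[X, Proposition 6.2]{AEC}. The discriminant is $-2^6\ell^3$, so the equation is minimal and $S=\{2,\ell\}$. No prime is exceptional, since $(0,0)\in\cX(\Z)$. At a point $(e,0)$ of order $2$ we have $F_2=3e^2+\ell$, so
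\[
F_2(0,0)=\ell,\qquad F_2(\sqrt{-\ell},0)=-2\ell .
\]
As $-\ell\equiv1\bmod 8$, the point $(\sqrt{-\ell},0)$ belongs to $\cX(\Z_2)$. Lemma \ref{lem:mu} with $n=2$ gives $\mu_2(\sqrt{-\ell},0)=\mu_\ell(0,0)=-\frac14$. By Lemma \ref{lem:values}, some $w\in W$ has $\|w\|=-\frac12\log(2\ell)$.

Now let $p\nmid2\ell$ be a prime modulo which $-\ell$ is a square, and let $z=(\sqrt{-\ell},0)\in\cX(\Z_p)$. Then $\Log(z)=0$, and Lemma \ref{lem:D2} gives $2D_2(z)=\frac12\log(2\ell)=-\|w\|$. By Remark \ref{rmk:nosha}, we have $z\in\cX(\Z_p)_2\setminus\cX(\Z)$. Dirichlet's theorem provides infinitely many $\ell$ and, for each of them, infinitely many $p$.
\end{proof}

\begin{thebibliography}{BDCKW18}

\bibitem[BB15]{BB}
J.~S. Balakrishnan and A.~Besser, \emph{Coleman--Gross height pairings and the $p$-adic sigma function}, J. Reine Angew. Math. \textbf{698} (2015), 89--104.

\bibitem[BBD26]{BBD}
J.~S. Balakrishnan, F.~Bianchi and N.~Dogra, \emph{$p$-adic elliptic polylogarithms and cubic Chabauty}, arXiv:2604.20662.

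\bibitem[BDCKW18]{BDCKW}
J.~S. Balakrishnan, I.~Dan-Cohen, M.~Kim and S.~Wewers, \emph{A non-abelian conjecture of Tate--Shafarevich type for hyperbolic curves}, Math. Ann. \textbf{372} (2018), 369--428.

\bibitem[BKK11]{BKK}
J.~S. Balakrishnan, K.~S. Kedlaya and M.~Kim, \emph{Appendix and erratum to ``Massey products for elliptic curves of rank 1''}, J. Amer. Math. Soc. \textbf{24} (2011), 281--291.

\bibitem[Bes02]{Bes}
A.~Besser, \emph{Coleman integration using the Tannakian formalism}, Math. Ann. \textbf{322} (2002), 19--48.

\bibitem[Bet17]{Bet17}
L.~A. Betts, \emph{The motivic anabelian geometry of local heights on abelian varieties}, arXiv:1706.04850.

\bibitem[Bet25]{Bet25}
L.~A. Betts, \emph{On a non-abelian analogue of a conjecture of Michael Stoll}, arXiv:2508.19947.

\bibitem[Bia20]{Bia}
F.~Bianchi, \emph{Quadratic Chabauty for (bi)elliptic curves and Kim's conjecture}, Algebra Number Theory \textbf{14} (2020), 2369--2416.

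\bibitem[BK90]{BK}
S.~Bloch and K.~Kato, \emph{$L$-functions and Tamagawa numbers of motives}, The Grothendieck Festschrift I, Birkh\"auser, 1990, 333--400.

\bibitem[BM10]{BM}
V.~Busch and J.~S. M\"uller, \emph{Local heights on elliptic curves and intersection multiplicities}, arXiv:1003.2050.

\bibitem[CdS88]{CdS}
R.~Coleman and E.~de Shalit, \emph{$p$-adic regulators on curves and special values of $p$-adic $L$-functions}, Invent. Math. \textbf{93} (1988), 239--266.

\bibitem[CZ79]{CZ}
D.~A. Cox and S.~Zucker, \emph{Intersection numbers of sections of elliptic surfaces}, Invent. Math. \textbf{53} (1979), 1--44.

\bibitem[Del89]{Del}
P.~Deligne, \emph{Le groupe fondamental de la droite projective moins trois points}, Galois groups over $\Q$, Springer, 1989, 79--297.

\bibitem[EL19]{EL}
B.~Edixhoven and G.~Lido, \emph{Geometric quadratic Chabauty}, arXiv:1910.10752.

\bibitem[Kim09]{Kim09}
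M.~Kim, \emph{The unipotent Albanese map and Selmer varieties for curves}, Publ. Res. Inst. Math. Sci. \textbf{45} (2009), 89--133.

\bibitem[Kim10]{Kim10}
M.~Kim, \emph{Massey products for elliptic curves of rank 1}, J. Amer. Math. Soc. \textbf{23} (2010), 725--747.

\bibitem[MST06]{MST}
B.~Mazur, W.~Stein and J.~Tate, \emph{Computation of $p$-adic heights and log convergence}, Doc. Math., Extra Vol. (2006), 577--614.

\bibitem[Moc13]{Moc}
S.~Mochizuki, \emph{Topics in absolute anabelian geometry II: decomposition groups and endomorphisms}, J. Math. Sci. Univ. Tokyo \textbf{20} (2013), 171--269.

\bibitem[Shi90]{Shi}
T.~Shioda, \emph{On the Mordell--Weil lattices}, Comment. Math. Univ. St. Pauli \textbf{39} (1990), 211--240.

\bibitem[Sil94]{ATAEC}
J.~H. Silverman, \emph{Advanced topics in the arithmetic of elliptic curves}, Graduate Texts in Mathematics 151, Springer, 1994.

\bibitem[Sil09]{AEC}
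J.~H. Silverman, \emph{The arithmetic of elliptic curves}, 2nd ed., Graduate Texts in Mathematics 106, Springer, 2009.

\bibitem[Sti13]{Sti}
J.~Stix, \emph{Rational points and arithmetic of fundamental groups}, Lecture Notes in Mathematics 2054, Springer, 2013.

\end{thebibliography}
\end{document}
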